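\documentclass[reqno,11pt]{amsart}
\usepackage{amsfonts,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{theoremmain}{Theorem}

\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Notation}[Theorem]{Notation}

\newcommand{\C}{\mathbb{C}}
\newcommand{\In}{\operatorname{In}}
\newcommand{\ord}{\operatorname{ord}}

\title[Nilpotent vector fields without separatrices]{Nilpotent vector fields without separatrices and their Milnor numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We study the existence of invariant curves for germs of holomorphic vector fields in dimension $n\geq 3$. We show that every nilpotent matrix is the linear part of an isolated singularity with no separatrix, convergent or formal. We also find the least Milnor number of such a singularity: it is four for $n=3,5,7$ and three in all the other dimensions.
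\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A separatrix of a singular vector field in $(\C^n,0)$ is an irreducible invariant curve through the origin. Separatrices always exist in dimension two, and they may fail to exist in higher dimension. In this paper we determine how degenerate a singularity has to be in order to have no separatrix. We measure degeneracy by the two most basic invariants of a vector field, its linear part and its Milnor number.

Consider a germ of holomorphic vector field $X=\sum X_i\,\partial/\partial z_i$ vanishing at the origin. Its \emph{linear part} is the matrix $A=DX(0)$ and its \emph{Milnor number} is
$$
\mu(X)=\dim_\C \C\{z_1,\ldots,z_n\}/(X_1,\ldots,X_n).
$$
If $A$ is not nilpotent, then $X$ has a non-singular convergent separatrix. This fact goes back to Briot and Bouquet \cite{BB} (see also \cite{CaS}). For $n=2$, C.~Camacho and P.~Sad proved in \cite{CS} that a convergent separatrix exists with no hypothesis on $A$.

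The first vector fields without separatrices were found by X.~G\'omez-Mont and I.~Luengo in \cite{GL}. Their examples are three-dimensional and have zero linear part, so that $\mu(X)\geq 8$. The construction was extended to $n\geq4$ by I.~Luengo and J.~Olivares in \cite{LO}. Existence theorems in dimension three are known in the presence of additional structure, such as symmetries \cite{RR} or, in the real case, first integrals \cite{MS}. We refer to \cite{RRs} for a survey.

These results leave open the singularities of multiplicity one whose linear part is nilpotent. As far as we know, it has not been decided whether they always have a separatrix. The answer is negative for every Jordan type (see Theorems~\ref{th:blocks} and~\ref{th:one-block} and Proposition~\ref{prop:zero}).

\begin{theoremmain}\label{main:1}
Let $A$ be a nilpotent matrix of size $n\geq 3$. There is a polynomial vector field in $(\C^n,0)$ with linear part $A$, with an isolated singularity and without formal separatrices.
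\end{theoremmain}

Thus, for $n\geq3$, a linear part forces the existence of a separatrix if and only if it is not nilpotent. The examples are explicit. In dimension three, the two non-zero Jordan types are realized by the system
$$
\dot x=x^2+y^2,\qquad \dot y=z,\qquad \dot z=4xz-2x^2y+x^4
$$
and by the equation
$$
x^{(3)}=9x\ddot x-18x^2\dot x+6x^4+x^6 .
$$

The last example has Milnor number four, and this value cannot be lowered. The least possible value depends on the dimension in an irregular way (see Theorems~\ref{th:existence} and~\ref{th:examples}).

\begin{theoremmain}\label{main:2}
Let $n\geq 3$. The least Milnor number of a singular vector field in $(\C^n,0)$ without formal separatrices is equal to $4$ if $n\in\{3,5,7\}$, and it is equal to $3$ otherwise.
\end{theoremmain}

In dimensions five and seven, the separatrices that we obtain for $\mu(X)=3$ can be divergent. Indeed, these two exceptions disappear for convergent curves (see Theorem~\ref{th:divergent}).

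\begin{theoremmain}\label{main:3}
The least Milnor number of a singular vector field in $(\C^n,0)$ without convergent separatrices is equal to $4$ if $n=3$, and it is equal to $3$ if $n\geq4$.
\end{theoremmain}

Let us describe the method. A separatrix defines a valuation, which we compare with a weighted monomial order. This shows that the leading coefficients of the separatrix annihilate the initial part of the equations. Such a zero is called a \emph{balance}, and the subsequent coefficients are governed by a \emph{resonance polynomial}. These tools are classical. They belong to the Newton polygon method for differential equations \cite{Fine,Cano,Bruno} and to the theory of Kowalevski exponents \cite{KF}, where it is well known that a resonance may force a logarithm. We prove the statements that we need in Sections~\ref{sec:values} and~\ref{sec:balances}.

The difficulty is to obstruct all the balances at the same time. In Sections~\ref{sec:blocks} and~\ref{sec:examples} we achieve this with equations that have either one multiple balance or no balance at all. In Section~\ref{sec:existence} we show that a sign condition makes it impossible when $\mu(X)=3$ and $n=3,5,7$. Section~\ref{sec:divergent} deals with divergence. The appendix collects the polynomial identities used in the proofs.

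\section{Values along a separatrix}\label{sec:values}

Let $X$ be a germ of holomorphic vector field with an isolated singularity at $0\in\C^n$, and let $\mathfrak m$ be the maximal ideal of $\mathcal O_{\C^n,0}$. A \emph{formal separatrix} of $X$ is an irreducible formal curve $C$ with a parametrization $\gamma(s)\in (s\C[[s]])^n\smallsetminus\{0\}$ such that
\begin{equation}\label{eq:separatrix}
X\circ\gamma=h(s)\,\gamma'(s),\qquad h\in\C((s)).
\end{equation}
It is \emph{convergent} when $C$ is an analytic curve. The components of $X$ generate an $\mathfrak m$-primary ideal, and hence $h\neq0$.

We will use the following form of the theorem of Briot and Bouquet.

\begin{Theorem}[see \cite{GS}]\label{th:BB}
Let $G(s,v)$ be a holomorphic map from a neighbourhood of $(0,v_0)\in\C\times\C^m$ to $\C^m$. Every formal solution $v\in\C[[s]]^m$ of $s\,v'=G(s,v)$ with $v(0)=v_0$ is convergent.
\end{Theorem}

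\begin{Remark}\label{rm:non-nilpotent}
Assume that $A=DX(0)$ is not nilpotent. Take an eigenvalue $\lambda$ of largest modulus and an eigenvector $v$ for $\lambda$. The matrices $j\lambda-A$ are invertible for $j\geq2$. Hence the equation $\lambda s\gamma'=X\circ\gamma$ has a formal solution $\gamma=sv+\cdots$. By Theorem~\ref{th:BB}, it gives a convergent separatrix.
\end{Remark}

\begin{Notation}
We put $(a)_0=1$ and $(a)_i=a(a+1)\cdots(a+i-1)$. For Puiseux series in $\tau$, the expression $f=c\tau^a+\cdots$ means that $f-c\tau^a$ has order greater than $a$.
\end{Notation}

When the linear part is nilpotent, all the separatrices can be parametrized in a uniform way.

\begin{Lemma}\label{lem:tau}
Assume that $X$ has nilpotent linear part and let $C$ be a formal separatrix. Then $C$ has a parametrization by Puiseux series in a variable $\tau$ such that $X$ acts on the functions restricted to $C$ as the derivation
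$$
\delta=u\,\tau^2\frac{d}{d\tau},
$$
where $u=1+\cdots$ is a Puiseux series.
\end{Lemma}
\begin{proof}
Write $h=h_0s^{k+1}+\cdots$ in \eqref{eq:separatrix}, with $h_0\neq0$. We have $(Xf)\circ\gamma=h\,(f\circ\gamma)'$ for any function $f$. Choose $f\in\mathfrak m$ such that the order $p$ of $f\circ\gamma$ is minimal. Since $X\mathfrak m\subset\mathfrak m$, the series $(X^jf)\circ\gamma$ has order $p+jk$ for all $j\geq0$. Nilpotency gives $X^nf\in\mathfrak m^2$. Thus $p+nk\geq 2p$, and $k\geq1$. It is now enough to put $\tau=kh_0s^k$.
\end{proof}

The conclusion of the lemma is preserved if $\tau$ is replaced by any Puiseux series $\tau+\cdots$. We define the \emph{value} of $f\in\mathfrak m$ by
$$
\nu_C(f)=\ord_\tau (f|_C)\in\mathbb Q_{>0}\cup\{\infty\}.
$$
In the sequel we omit the restriction to $C$, and we write $\dot f=Xf$ and $f^{(i)}=X^if$. The basic rule of computation is
\begin{equation}\label{eq:rule}
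f=c\tau^a+\cdots\quad\Longrightarrow\quad f^{(i)}=c\,(a)_i\,\tau^{a+i}+\cdots .
\end{equation}

\section{Linear parts with several Jordan blocks}\label{sec:blocks}

In this section we prove Theorem~\ref{main:1} when $A$ has at least two Jordan blocks. Only the leading terms of a separatrix are needed here.

Given a function $x$ and an integer $m\geq1$, consider the operator
$$
L_m(y)=\sum_{i=0}^m\binom mi\frac{m!}{i!}\,(-x)^{m-i}\,y^{(i)} .
$$
Suppose that $x=c\tau^a+\cdots$ and $y=e\tau^b+\cdots$ along a separatrix $C$, with $a,b>0$ and $ce\neq0$. By \eqref{eq:rule}, the summand of index $i$ has value $b+i+(m-i)a$. Therefore
\begin{equation}\label{eq:L-order}
\nu_C(L_m(y))=b+m\min\{a,1\}\qquad\text{if } a\neq1 .
\end{equation}
If $a=1$, we get $L_m(y)=e\,I_m(b,c)\,\tau^{b+m}+\cdots$, where
$$
I_m(b,c)=\sum_{i=0}^m\binom mi\frac{m!}{i!}\,(-c)^{m-i}\,(b)_i .
$$
The coefficients of $L_m$ have been chosen so that
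\begin{equation}\label{eq:I}
I_m(1,c)=m!\,(1-c)^m,\qquad I_m(b,1)=(b-1)(b-2)\cdots(b-m)
\end{equation}
(see Lemma~\ref{lem:I}).

Let $A\neq0$ be a nilpotent matrix with Jordan blocks of sizes $n_0,\ldots,n_r$, where $r\geq1$. We order the blocks so that $n_r\geq2$. Take coordinates $y_j^{(i)}$, for $0\leq j\leq r$ and $0\leq i<n_j$, and put $x=y_0$. The system
\begin{equation}\label{eq:blocks}
\left\{
\begin{aligned}
L_{n_j}(y_j)&=y_{j+1}^{\,n_j+1},\qquad 0\leq j<r,\\
L_{n_r}(y_r)&=x^{n_r+2}
\end{aligned}
\right.
\end{equation}
expresses each $y_j^{(n_j)}$ as a polynomial in $\mathfrak m^2$. Hence it defines a polynomial vector field whose linear part is conjugate to $A$.

\begin{Theorem}\label{th:blocks}
The vector field \eqref{eq:blocks} has an isolated singularity at the origin and has no formal separatrix.
\end{Theorem}
\begin{proof}
At a singular point all the derivatives vanish, and $L_m(y)$ reduces to $m!(-x)^my$. The first $r$ equations give $y_j=c_jx$, where the constants $c_j$ belong to a finite set. The last equation then leaves finitely many possibilities for $x$. So the singular set is finite.

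Assume that $C$ is a formal separatrix. If $x$ vanishes on $C$, then $y_1,\ldots,y_r$ vanish in turn, which is impossible. Write $x=c\tau^a+\cdots$ with $c\neq0$, and put $b_j=\nu_C(y_j)$. The last equation requires
\begin{equation}\label{eq:last}
\nu_C(L_{n_r}(y_r))=(n_r+2)a .
\end{equation}
We distinguish three cases.

\smallskip
\noindent{\bf Case (i).} Suppose that $a>1$. By \eqref{eq:L-order}, we have $(n_j+1)b_{j+1}=b_j+n_j$, and then $b_j\leq a$ for all $j$. The left hand side of \eqref{eq:last} equals $b_r+n_r$, which is smaller than $(n_r+2)a$.

\smallskip
\noindent{\bf Case (ii).} Suppose that $a<1$, or that $a=1$ and $c\neq1$. By \eqref{eq:L-order} and the first identity in \eqref{eq:I}, the equality $b_j=a$ implies $\nu_C(L_{n_j}(y_j))=(n_j+1)a$. Thus $b_j=a$ for all $j$, and the left hand side of \eqref{eq:last} equals $(n_r+1)a$.

\smallskip
\noindent{\bf Case (iii).} Suppose that $a=c=1$. Since $I_{n_0}(1,1)=0$, we obtain $b_1>1$, and by induction $b_j>1$ for all $j\geq1$. Now we use the second identity in \eqref{eq:I}. If $1<b_r<2$, the left hand side of \eqref{eq:last} equals $b_r+n_r<n_r+2$. If $2\leq b_r\leq\infty$, it is greater than $n_r+2$, because $n_r\geq2$ gives $I_{n_r}(2,1)=0$.

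\smallskip
Each case contradicts \eqref{eq:last}.
\end{proof}

The zero matrix is the situation studied in \cite{GL}. We include a short example which works in any dimension $n\geq3$:
\begin{equation}\label{eq:zero}
\left\{
\begin{aligned}
\dot x&=x^2+yz+w_1^2,&\qquad \dot y&=2xy+z^2+x^3,\\
\dot z&=xz-y^2,& \dot w_j&=xw_j+w_{j+1}^2,\quad 1\leq j\leq n-3,
\end{aligned}
\right.
\end{equation}
with the convention $w_{n-2}=0$. For $n=3$, its quadratic part induces in $\mathbb P^2_\C$ one of the foliations with a single singular point described in \cite{CDGM}.

\begin{Proposition}\label{prop:zero}
The vector field \eqref{eq:zero} has an isolated singularity at the origin and has no formal separatrix.
\end{Proposition}
\begin{proof}
Let $Y$ be the quadratic part. At a zero of $Y$ with $x=0$, all the coordinates vanish. At a zero with $x\neq0$ we would have $w_j=0$ for all $j$, and then $x^2=-yz$, $z^2=-2xy$ and $y^2=xz$. The product of these equalities gives $xyz=0$, against the first of them. Hence $Y$ vanishes only at the origin, and the singularity is isolated.

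Let $v\tau^a+\cdots$ be a formal separatrix $C$, with $v\in\C^n\smallsetminus\{0\}$. Comparing the leading terms $av\tau^{a+1}$ and $Y(v)\tau^{2a}$, we get $a=1$ and $Y(v)=v$. Let us solve this equation for $v=(x,y,z,w)$. If $x\neq1$, then $w=0$ and
$$
x(1-x)=yz,\qquad y(1-2x)=z^2,\qquad z(1-x)=-y^2 .
$$
Here $yz=0$ implies $v=0$. If $yz\neq0$, the last two equations give $(1-2x)(1-x)=-yz=-x(1-x)$, that is, $x=1$. We conclude that $x=1$, and it follows that $v=(1,0,\ldots,0)$.

Thus $b=\nu_C(y)$ and $\nu_C(z)$ are greater than one. From $\dot z-xz=-y^2$ we obtain $\nu_C(z)=2b-1$. Finally, consider the equation $\dot y-2xy-z^2=x^3$. Its left hand side has value $b+1<3$ if $b<2$, and value greater than $3$ if $2\leq b\leq\infty$. This is a contradiction.
\end{proof}

\section{Balances and resonances}\label{sec:balances}

Assume now that the linear part of $X$ is a single nilpotent Jordan block of size $n\geq2$. For a generic linear form $x_0$, the functions $x_i=X^ix_0$ with $0\leq i<n$ are coordinates, and
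$$
X=x_1\frac{\partial}{\partial x_0}+\cdots+x_{n-1}\frac{\partial}{\partial x_{n-2}}+F\frac{\partial}{\partial x_{n-1}},\qquad F\in\mathfrak m^2 .
$$
The Milnor number $\mu(X)$ is the order of $F(x_0,0,\ldots,0)$. We introduce one more variable $x_n$, and we say that $E=x_n-F$ is the \emph{equation} of $X$.

Given $a\in\mathbb Q_{>0}$, we assign the weight $a+i$ to $x_i$. Let $d$ be the least weight of a monomial of $E$, and let $\In_a(E)$ be the sum of the terms of weight $d$. For $c\in\C$, we write $\mathbf c=(c\,(a)_0,\ldots,c\,(a)_n)$.

\begin{Definition}
A pair $(a,c)$ is a \emph{balance} of $E$ if $c\neq0$ and $\In_a(E)(\mathbf c)=0$.
\end{Definition}

To a balance we attach the polynomial
$$
P(\rho)=\sum_{i=0}^n\frac{\partial \In_a(E)}{\partial x_i}(\mathbf c)\,(a+\rho)_i .
$$
Since $(a+i)(a)_i=a\,(a+1)_i$, the Euler identity for $\In_a(E)$ gives $P(1)=0$. The quotient $R(\rho)=P(\rho)/(\rho-1)$ is the \emph{resonance polynomial} of the balance.

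The function $x_0$ cannot vanish on a separatrix. Hence we can choose $\tau$ in Lemma~\ref{lem:tau} so that $x_0=c\tau^a$ holds exactly, with $c\neq0$. Put $\theta=\tau\,d/d\tau$. Then $\delta^ix_0=c\,\tau^{a+i}U_i(u)$, where
\begin{equation}\label{eq:U}
U_0(u)=1,\qquad U_{i+1}(u)=u\,(\theta+a+i)\,U_i(u).
\end{equation}
Let us define
$$
\Phi(u)=\tau^{-d}E\bigl(c\tau^aU_0(u),\ldots,c\tau^{a+n}U_n(u)\bigr).
$$
The curve $x_i=c\,\tau^{a+i}U_i(u)$, $0\leq i<n$, is invariant if and only if $\Phi(u)=0$. For $u=1+\cdots$, the constant term of $\Phi(u)$ is $\In_a(E)(\mathbf c)$. Consequently, the formal separatrices of $X$ are the curves given by a balance $(a,c)$ and a Puiseux series $u=1+\cdots$ with $\Phi(u)=0$.

\begin{Lemma}\label{lem:variation}
Let $u=1+\cdots$ and $w=e\tau^\rho+\cdots$ be Puiseux series, with $\rho>0$. Then
\begin{equation}\label{eq:var-U}
U_i(u+w)-U_i(u)=e\,p_i(\rho)\,\tau^\rho+\cdots,
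\end{equation}
where $p_i$ is the polynomial $a\bigl((a+\rho)_i-(a+1)_i\bigr)/(\rho-1)$. If $(a,c)$ is a balance, we also have
\begin{equation}\label{eq:var-Phi}
\Phi(u+w)-\Phi(u)=ace\,R(\rho)\,\tau^\rho+\cdots .
\end{equation}
\end{Lemma}
\begin{proof}
The constant term of $U_i(u)$ is $(a)_i$. By \eqref{eq:U}, the expansion \eqref{eq:var-U} holds with $p_0=0$ and $p_{i+1}=(a)_{i+1}+(a+i+\rho)p_i$. The polynomials in the statement satisfy this recurrence. The terms of $E$ of weight greater than $d$ only contribute to \eqref{eq:var-Phi} with orders greater than $\rho$. Hence the coefficient of $\tau^\rho$ is $ace\,(P(\rho)-P(1))/(\rho-1)$.
\end{proof}

We deduce a criterion of existence and a criterion of non-existence.

\begin{Proposition}\label{prop:existence}
Let $(a,c)$ be a balance whose resonance polynomial has no positive rational root. Then there is a unique Puiseux series $u=1+\cdots$ with $\Phi(u)=0$, and $u\in\C[[\tau^{1/k}]]$, where $k$ is the denominator of $a$. If $x_n$ appears in $\In_a(E)$, the corresponding separatrix is convergent.
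\end{Proposition}
\begin{proof}
All the weights belong to $\frac1k\mathbb Z$, and $\Phi(1)$ has no constant term. By \eqref{eq:var-Phi}, the coefficients of $u\in\C[[\tau^{1/k}]]$ can be chosen one after another so that $\Phi(u)=0$. The same formula gives the uniqueness.

Assume that $d=a+n$. From \eqref{eq:U} we get
$$
\Phi(u)=ac\,u^{n-1}\theta^{n-1}u+G(\tau^{1/k},u,\theta u,\ldots,\theta^{n-2}u),
$$
where $G$ is holomorphic near $(0,1,0,\ldots,0)$. Then Theorem~\ref{th:BB} applies to the vector $(u,\theta u,\ldots,\theta^{n-2}u)$, with $s=\tau^{1/k}$.
\end{proof}

\begin{Proposition}\label{prop:obstruction}
Assume that $E$ has only one balance $(a,c)$, and that
\begin{itemize}
\item[(i)] $E=\In_a(E)-M$, where $M$ is a monomial of weight $d+2$;
\item[(ii)] the least positive rational root of $R$ is $2$.
\end{itemize}
Then $X$ has no formal separatrix.
\end{Proposition}
\begin{proof}
We have $\Phi(1)=-M(\mathbf c)\tau^2\neq0$. Suppose that $\Phi(u)=0$ and write $u=1+e\tau^\rho+\cdots$, with $e\neq0$ and $\rho>0$. By \eqref{eq:var-Phi},
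$$
M(\mathbf c)\,\tau^2=ace\,R(\rho)\,\tau^\rho+\cdots .
$$
The right hand side has order $\rho$ if $\rho<2$, and order greater than $2$ if $\rho\geq2$. Both possibilities are excluded.
\end{proof}

The following application completes the proof of Theorem~\ref{main:1}.

\begin{Theorem}\label{th:one-block}
For $n\geq3$, the vector field given by $L_n(x)=x^{n+3}$ has Milnor number $n+1$ and has no formal separatrix.
\end{Theorem}
\begin{proof}
Here $F(x_0,0,\ldots,0)=x_0^{n+3}-(-1)^nn!\,x_0^{n+1}$, which gives the Milnor number. The initial part $\In_a(E)$ is a multiple of $x_0^{n+1}$ if $a<1$, and it is $x_n$ if $a>1$. For $a=1$, it is $L_n(x)$, and its value at $\mathbf c$ is $c\,I_n(1,c)=n!\,c\,(1-c)^n$. Thus $(1,1)$ is the only balance. By \eqref{eq:I},
$$
P(\rho)=I_n(1+\rho,1)+\frac{\partial I_n}{\partial c}(1,1)=\rho(\rho-1)(\rho-2)\cdots(\rho-n+1).
$$
Since $n\geq3$, the hypotheses of Proposition~\ref{prop:obstruction} are satisfied.
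\end{proof}

\begin{Remark}
Theorem~\ref{main:1} has a counterpart for biholomorphisms. If $X$ has nilpotent linear part, then on each $\mathcal O_{\C^n,0}/\mathfrak m^j$ the operator $X$ is a polynomial in $\exp X$. Hence a formal curve invariant by $\exp X$ is invariant by $X$. It follows that every unipotent matrix of size $n\geq3$ is the linear part of a germ of biholomorphism without formal invariant curves.
\end{Remark}

\section{Separatrices for small Milnor number}\label{sec:existence}

This section contains the lower bounds in Theorems~\ref{main:2} and~\ref{main:3}.

\begin{Theorem}\label{th:existence}
Let $X$ be a singular vector field in $(\C^n,0)$, with $n\geq3$.
\begin{itemize}
\item[(a)] If $\mu(X)\leq2$, then $X$ has a convergent separatrix.
\item[(b)] If $\mu(X)=3$ and $n=3$, then $X$ has a convergent separatrix.
\item[(c)] If $\mu(X)=3$ and $n\in\{5,7\}$, then $X$ has a formal separatrix.
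\end{itemize}
\end{Theorem}

We begin by describing two balances of an equation $E=x_n-F$ with Milnor number three. In this case $F$ contains a term $\kappa x_0^3$ with $\kappa\neq0$, and it does not contain $x_0^2$. Let $q\geq1$ be the least value of $i+j$ such that $x_ix_j$ appears in $F$. We put $q=\infty$ if $F\in\mathfrak m^3$. When $q$ is finite, denote by $Q$ the sum of the quadratic terms of $F$ with $i+j=q$. For any $a$, the initial part $\In_a(E)$ is made up of those among
\begin{equation}\label{eq:three}
x_n,\qquad -Q,\qquad -\kappa x_0^3
\end{equation}
which have least weight. Their weights are $a+n$, $2a+q$ and $3a$.

We put
$$
\phi(a)=Q\bigl((a)_0,(a)_1,\ldots\bigr),\qquad
\psi_a(\rho)=\sum_i\frac{\partial Q}{\partial x_i}\bigl((a)_0,(a)_1,\ldots\bigr)\,(a+\rho)_i .
$$
The Euler identities for the degree and for the weight of $Q$ give $\psi_a(0)=2\phi(a)$ and $\psi_a(1)=(2+q/a)\phi(a)$. Hence, if $\phi(a)\neq0$, there is a polynomial $S_a$ such that
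\begin{equation}\label{eq:S}
\frac{\psi_a(\rho)}{\phi(a)}=2+\frac qa\,\rho+\rho(\rho-1)S_a(\rho).
\end{equation}
In the same way, there is a polynomial $T_a$ such that
$$
\frac{(a+\rho)_n}{(a)_n}=1+\frac na\,\rho+\rho(\rho-1)T_a(\rho).
$$
If we expand the left hand side as $\sum e_j\rho^j$, then $T_a=\sum_{j\geq2}e_j(1+\rho+\cdots+\rho^{j-2})$. All the $e_j$ are positive, and therefore
\begin{equation}\label{eq:T}
T_a(\rho)\geq e_2\geq\frac1{a(a+1)}\qquad\text{for }\rho\geq0 .
\end{equation}

\begin{Lemma}\label{lem:two-balances}
Assume that $q<n/2$.
\begin{itemize}
\item[(i)] If $\phi(n-q)\neq0$, there is a balance with $a=n-q$. The variable $x_n$ appears in $\In_a(E)$, and $R$ is a non-zero multiple of $1+\rho\,(T_a(\rho)-S_a(\rho))$.
\item[(ii)] If $\phi(q)\neq0$, there is a balance with $a=q$, and $R$ is a non-zero multiple of $1+\rho\,S_a(\rho)$.
\end{itemize}
\end{Lemma}
\begin{proof}
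For $a=n-q$ we have $\In_a(E)=x_n-Q$ and $c=(a)_n/\phi(a)$. Then
$$
\frac{P(\rho)}{(a)_n}=\frac{(a+\rho)_n}{(a)_n}-\frac{\psi_a(\rho)}{\phi(a)}=\rho-1+\rho(\rho-1)(T_a-S_a).
$$
For $a=q$ we have $\In_a(E)=-Q-\kappa x_0^3$ and $c=-\phi(a)/\kappa$. Then
\[
-\frac{P(\rho)}{c\,\phi(a)}=\frac{\psi_a(\rho)}{\phi(a)}-3=\rho-1+\rho(\rho-1)S_a .\qedhere
\]
\end{proof}

The main point is that these two balances cannot both fail when $q\leq 3$.

\begin{Proposition}\label{prop:sign}
Assume that $q<n/2$. If $q=1$, then $X$ has a convergent separatrix. If $q\in\{2,3\}$, then $X$ has a formal separatrix.
\end{Proposition}
\begin{proof}
If $q=1$, then $Q$ is a multiple of $x_0x_1$. Thus $\phi(a)\neq0$ and $S_a=0$ for all $a>0$. We conclude by Lemma~\ref{lem:two-balances}(i) and Proposition~\ref{prop:existence}.

Let $q\in\{2,3\}$. Write $Q=\alpha x_0x_q+\beta x_1x_{q-1}$ and consider the affine function
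$$
\ell(a)=\alpha(a+q-1)+\beta a .
$$
By Lemma~\ref{lem:S}, we have $\phi(a)=(a)_{q-1}\,\ell(a)$ and
\begin{equation}\label{eq:S23}
S_a(\rho)=
\begin{cases}
\dfrac1a\cdot\dfrac{\alpha}{\ell(a)} & \text{if } q=2,\\[3mm]
\dfrac1{a(a+1)}+\dfrac{\rho+2a+2}{a(a+1)}\cdot\dfrac{\alpha}{\ell(a)} & \text{if } q=3.
\end{cases}
\end{equation}
Lemma~\ref{lem:two-balances}(i) and Proposition~\ref{prop:existence} provide a separatrix, except in two situations:
\begin{itemize}
\item $\ell(n-q)=0$. Then $\alpha\neq0$, because $Q\neq0$.
\item For $a=n-q$ there is $\rho>0$ with $S_a(\rho)=T_a(\rho)+1/\rho$. By \eqref{eq:T}, the number $S_a(\rho)$ is real and greater than $1/(a(a+1))$. Then \eqref{eq:S23} shows that $\alpha/\ell(n-q)$ is real and positive.
\end{itemize}
In both situations $\alpha\neq0$, and $\ell/\alpha$ takes a non-negative real value at $n-q$. Its value at $0$ is $q-1>0$. Since $\ell/\alpha$ is affine and $0<q<n-q$, we obtain $\ell(q)/\alpha>0$. Hence $\phi(q)\neq0$ and $S_q(\rho)>0$ for all $\rho>0$. Now Lemma~\ref{lem:two-balances}(ii) and Proposition~\ref{prop:existence} give a formal separatrix.
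\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:existence}]
By Remark~\ref{rm:non-nilpotent}, we can suppose that the linear part $A$ is nilpotent. Let $r=\dim\ker A$. The local algebra of $X$ is defined by $r$ equations of order at least two in $r$ variables, and so $\mu=\mu(X)\geq2^r$. Thus $r=1$ and $\mu\in\{2,3\}$, and $X$ has an equation $E=x_n-F$.

Assume that $\mu=2$, or that $\mu=3$ and $q>n/2$. For $a=n/(\mu-1)$ we have $\In_a(E)=x_n-\kappa x_0^\mu$ with $\kappa\neq0$. There is a balance $(a,c)$, and
$$
P(\rho)=(a+\rho)_n-\mu\,(a)_n .
$$
This polynomial has positive derivative for $\rho\geq0$, so $R$ has no positive root. Proposition~\ref{prop:existence} gives a convergent separatrix.

It remains to consider $\mu=3$ and $q\leq n/2$, for $n\in\{3,5,7\}$. As $n$ is odd, we have $q<n/2$. Then $q\leq3$, and $q=1$ when $n=3$. We finish by Proposition~\ref{prop:sign}.
\end{proof}

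\section{Singularities with least Milnor number}\label{sec:examples}

We now show that the bounds of Theorem~\ref{th:existence} are sharp for formal separatrices. This completes the proof of Theorem~\ref{main:2}.

\begin{Theorem}\label{th:examples}
There is a polynomial vector field in $(\C^n,0)$ without formal separatrices and with Milnor number $4$ if $n\in\{3,5,7\}$, or with Milnor number $3$ if $n\in\{4,6\}$ or $n\geq8$.
\end{Theorem}

The case $n=3$ is contained in Theorem~\ref{th:one-block}. The other dimensions are covered by the three examples below. The first one shows why Proposition~\ref{prop:sign} stops at $q=3$: for $q=4$, the affine function $\ell$ is replaced by an arbitrary quadratic polynomial.

\begin{Example}[$n=7$ and $n\geq9$]
Put $\mu=4$ if $n=7$, and $\mu=3$ if $n\geq9$. The numbers $a_-=4/(\mu-2)$ and $a_+=n-4$ satisfy $a_-<a_+$. For $Q=\alpha_0x_0x_4+\alpha_1x_1x_3+\alpha_2x_2^2$ we have
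$$
Q(\mathbf c)=c^2a(a+1)\bigl[\alpha_0(a+2)(a+3)+\alpha_1a(a+2)+\alpha_2a(a+1)\bigr].
$$
The three quadratic polynomials in the bracket are linearly independent. We choose the $\alpha_i$ so that the bracket equals $(a-a_-)(a-a_+)$, and we take
$$
E=x_n-Q-x_0^\mu .
$$
The Milnor number is $\mu$. Comparing the weights $a+n$, $2a+4$ and $\mu a$, we find
$$
\In_a(E)(\mathbf c)=
\begin{cases}
-c^\mu & \text{if } a\leq a_-,\\
-c^2a(a+1)(a-a_-)(a-a_+) & \text{if } a_-<a<a_+,\\
c\,(a)_n & \text{if } a\geq a_+.
\end{cases}
$$
So there is no balance, and hence no formal separatrix.
\end{Example}

\begin{Example}[$n=4,6,8$]\label{ex:even}
Put $q=n/2$ and consider
$$
E=x_n-Q+(q)_n\,x_0^3-x_0x_1^2,
$$
with the following data:
$$
\begin{array}{c|c|c}
n & (q)_n & Q\\ \hline
4 & 120 & 120\,x_0x_2-120\,x_1^2\\
6 & 20160 & 2184\,x_0x_3-2520\,x_1x_2\\
8 & 6652800 & 332640\,x_1x_3-365904\,x_2^2
\end{array}
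$$
The Milnor number is $3$. By \eqref{eq:three}, the initial part is a single term when $a\neq q$. In the three cases $\phi(q)=2\,(q)_n$, and so
$$
\In_q(E)(\mathbf c)=(q)_n\,c\,(1-c)^2 .
$$
Hence $(q,1)$ is the only balance. The monomial $x_0x_1^2$ has weight $3q+2=d+2$, and the least positive rational root of $R$ is $2$ by Lemma~\ref{lem:even}. By Proposition~\ref{prop:obstruction}, there is no formal separatrix.
\end{Example}

In dimension five we use a linear part with two Jordan blocks.

\begin{Example}[$n=5$]
Consider the vector field given by
\begin{equation}\label{eq:five}
\left\{
\begin{aligned}
x^{(4)}&=96\,x\ddot x-54\,\dot x^2-360\,x^3+120\,y^2+x^4,\\
\dot y&=3x^2 .
\end{aligned}
\right.
\end{equation}
Its local algebra is $\C\{x,y\}/(x^2,y^2)$, so the Milnor number is $4$. Assume that there is a formal separatrix. If $x$ vanishes on it, so does $y$. Hence we can write $x=c\tau^a$ with $c\neq0$. The second equation gives $2a>1$ and
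$$
y=\frac{3c^2}{2a-1}\,\tau^{2a-1}+\cdots .
$$
In the first equation, the only term of least value is $x^{(4)}$ if $a>2$, and it is $120y^2$ if $a<2$. Thus $a=2$. The coefficient of $\tau^6$ gives $120\,c\,(1-c)^3=0$, so $c=1$.

Now $x=\tau^2$ and $u\,dy/d\tau=3\tau^2$. Put
$$
H=x^{(4)}-96\,x\ddot x+54\,\dot x^2+360\,x^3-120\,y^2 .
$$
The first equation in \eqref{eq:five} says that $H=\tau^8$. For $u=1$ we get $H=0$. Therefore $u=1+e\tau^\rho+\cdots$ with $e\neq0$ and $\rho>0$, and
$$
y=\tau^3-\frac{3e}{\rho+3}\,\tau^{3+\rho}+\cdots .
$$
By \eqref{eq:var-U}, with $a=2$, we obtain
\begin{align*}
H&=e\Bigl(p_4(\rho)-96\,p_2(\rho)+216\,p_1(\rho)+\frac{720}{\rho+3}\Bigr)\tau^{6+\rho}+\cdots\\
&=2e\Bigl(\rho^3+15\rho^2-10\rho-120+\frac{360}{\rho+3}\Bigr)\tau^{6+\rho}+\cdots\\
&=2e\,\frac{\rho(\rho-2)(\rho+5)(\rho+15)}{\rho+3}\,\tau^{6+\rho}+\cdots .
\end{align*}
The order of $H$ is smaller than $8$ if $\rho<2$, and greater than $8$ if $\rho\geq2$. Hence \eqref{eq:five} has no formal separatrix.
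\end{Example}

\section{Divergent separatrices}\label{sec:divergent}

In view of Theorems~\ref{th:existence} and~\ref{th:examples}, only the dimensions five and seven are missing in Theorem~\ref{main:3}. They are covered by the following result.

\begin{Theorem}\label{th:divergent}
For each $n\geq5$, there is a germ of holomorphic vector field in $(\C^n,0)$ with Milnor number $3$ whose only formal separatrix is divergent.
\end{Theorem}

We need the index theorem of B.~Malgrange \cite{Mal}. It states that an operator $\sum_{i=0}^ma_i(\tau)(d/d\tau)^i$, with $a_i\in\C\{\tau\}$ and $a_m\neq0$, has finite dimensional kernel and cokernel on $\C\{\tau\}$, and that
$$
\dim\ker-\dim\operatorname{coker}=m-\ord_\tau a_m .
$$
To pass from a linear equation to a non-linear one, we use polynomial dependence on a parameter. This idea is due to Yu.~Ilyashenko \cite{Il} and R.~P\'erez-Marco \cite{PM}.

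\begin{proof}[Proof of Theorem~\ref{th:divergent}]
For $g\in\mathfrak m^4$, consider the equation
$$
E_g=x_n-Q+2(n-4)x_0^3-g,\qquad Q=(n-2)x_0x_2-(n-1)x_1^2 .
$$
It has Milnor number $3$, with $q=2$ and $\phi(a)=a(n-2-a)$. By \eqref{eq:three}, the only balance is $(2,1)$. By Lemma~\ref{lem:two-balances}(ii) and \eqref{eq:S23}, the polynomial $R$ is a non-zero multiple of $(n-2)\rho+2(n-4)$, and it does not depend on $g$. Proposition~\ref{prop:existence} shows that there is exactly one formal separatrix, given by a series $u_g\in\C[[\tau]]$. On this curve $x_0=\tau^2$ and $x_1=2\tau^3u_g$, so it is convergent only if $u_g$ is. Assume, by contradiction, that $u_g$ converges for every $g\in\mathfrak m^4$.

Let $\mathcal L$ be the linearization at $u_0$ of the operator $\Phi$ associated to $E_0$. It is a linear differential operator of order $n-1$ with convergent coefficients. Since $d=6$, its term of highest order is $2\tau^{n-4}u_0^{n-1}\theta^{n-1}$. Its index on $\C\{\tau\}$ is then
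$$
(n-1)-(2n-5)=4-n<0 .
$$
On the other hand, the computation in Lemma~\ref{lem:variation} gives $\mathcal L(\tau^j)=2R(j)\tau^j+\cdots$ for $j\geq0$. Thus $\mathcal L$ is bijective on $\C[[\tau]]$. We deduce that there is a divergent series $w$ such that $\mathcal Lw$ converges. After removing the first two terms of $w$, we have $\mathcal Lw\in\tau^2\C\{\tau\}$.

On the separatrix $C$ of $E_0$, the functions $x_0^4$ and $x_0^3x_1$ generate $\tau^8\C\{\tau\}$ as a module over $\C\{x_0\}$. Hence there is $g\in\mathfrak m^4$ with $g|_C=\tau^6\mathcal Lw$. For $\varepsilon\in\C$, let us write
$$
u_{\varepsilon g}=1+\sum_{j\geq1}v_j(\varepsilon)\,\tau^j .
$$
The monomials of $g$ have weight greater than $d$, so the recursion of Proposition~\ref{prop:existence} takes place in the ring $\C[[\tau,\varepsilon\tau]]$. This means that $v_j$ is a polynomial of degree at most $j$. Differentiating the equation of $u_{\varepsilon g}$ at $\varepsilon=0$, we get
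$$
\mathcal L\Bigl(\sum_{j\geq1} v_j'(0)\tau^j\Bigr)=\tau^{-6}g|_C=\mathcal Lw,
$$
and therefore $w=\sum v_j'(0)\tau^j$.

By our assumption, the closed sets $\{\varepsilon : |v_j(\varepsilon)|\leq N^j\text{ for all }j\}$, with $N\in\mathbb N$, cover $\C$. By the Baire theorem, one of them contains a disc with center $\varepsilon_0$. The Cauchy estimates on this disc bound the coefficients of $v_j$ in powers of $\varepsilon-\varepsilon_0$. Since $\deg v_j\leq j$, they give $|v_j'(0)|\leq K^j$ for a constant $K$. Then $w$ converges, which is a contradiction.
\end{proof}

\appendix

\section{Some polynomial identities}

We first prove the identities used in Section~\ref{sec:blocks}. The second one is a case of the Chu--Vandermonde formula.

\begin{Lemma}\label{lem:I}
We have $I_m(1,c)=m!\,(1-c)^m$ and $I_m(b,1)=(b-1)\cdots(b-m)$.
\end{Lemma}
\begin{proof}
The first equality is the binomial formula, since $(1)_i=i!$. The polynomial $I_m(b,1)$ is monic of degree $m$. It equals $m!$ times the $m$-th finite difference at $i=0$ of the sequence $(b)_i/i!$. For $b\in\{1,\ldots,m\}$, this sequence is $\binom{i+b-1}{b-1}$, a polynomial in $i$ of degree smaller than $m$. Hence $I_m(b,1)=0$ for these $m$ values of $b$.
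\end{proof}

\begin{Lemma}\label{lem:S}
Let $Q=\alpha x_0x_q+\beta x_1x_{q-1}$ with $q\in\{2,3\}$, and let $\ell(a)=\alpha(a+q-1)+\beta a$. Then $\phi(a)=(a)_{q-1}\ell(a)$, and $S_a$ is given by \eqref{eq:S23}.
\end{Lemma}
\begin{proof}
The first assertion follows from $\phi(a)=\alpha(a)_q+\beta a\,(a)_{q-1}$. With $b=a+\rho$, we have
$$
\psi_a(\rho)=\alpha\bigl((a)_q+(b)_q\bigr)+\beta\bigl(a\,(b)_{q-1}+b\,(a)_{q-1}\bigr).
$$
By \eqref{eq:S}, the polynomial $\phi(a)S_a$ is the quotient in the division of $\psi_a$ by $\rho(\rho-1)$. For $q=2$, this quotient is $\alpha$. For $q=3$, the two leading terms of $\psi_a$ are $\alpha\rho^3+(\alpha(3a+3)+\beta a)\rho^2$, and the quotient is
\[
\alpha\rho+\alpha(3a+4)+\beta a=\ell(a)+\alpha(\rho+2a+2).\qedhere
\]
\end{proof}

\begin{Lemma}\label{lem:even}
For each equation in Example~\ref{ex:even}, the least positive rational root of the resonance polynomial is $2$.
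\end{Lemma}
\begin{proof}
Put $b=q+\rho$. For $n=4,6,8$, the polynomial $P$ is respectively
\begin{align*}
&(b)_4-120\bigl((b)_2-4b+6\bigr)+360,\\
&(b)_6-2184\bigl((b)_3+60\bigr)+2520\bigl(3(b)_2+12b\bigr)+60480,\\
&(b)_8-332640\bigl(4(b)_3+120b\bigr)+14636160\,(b)_2+19958400 .
\end{align*}
These polynomials are monic with integer coefficients, so their rational roots are integers. Substitution shows that they vanish at $\rho=2$. Finally, $R(1)=P'(1)$ is equal to $-18$, $-3120$ and $-933840$ respectively, and hence $1$ is not a root of $R$.
\end{proof}

\end{document}
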